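\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{clry}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Quot}{\mathscr{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title{Characteristic domination of martingales in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

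\begin{abstract}
We study how the size of a vector-valued local martingale depends on its total characteristics, that is, on the terminal values of its continuous quadratic variation and of the compensator of its jumps. For martingales with values in a \umd{} space we prove that domination of the total characteristics implies domination of the $L^p$-norms of the maximal functions for all $p\in[1,\infty)$. This solves a problem of Yaroslavtsev, who had treated the quasi-left continuous case. The result follows from a two-sided estimate by the moments of an infinitely divisible law, and it extends to convex functions of moderate growth and to domination in convex order. We also show that the jump condition can be tested on one-dimensional projections if and only if the space embeds into an $L^p$-space.
\end{abstract}

\maketitle

\section{Introduction}

Estimates for martingales in terms of predictable quantities are among the basic tools of stochastic analysis. The best known example is the Burkholder--Rosenthal inequality \cite{Bu}. A more flexible principle goes back to \cite{Hi,Zi}: two martingales whose differences have the same conditional distributions have comparable moments. Such martingales are called tangent (see the monographs \cite{dlPG,KW}). In continuous time the conditional distributions are replaced by the local characteristics, which consist of the quadratic variation of the continuous part and the compensator of the jump measure (see \cite{Ja,JS,Ka}).

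For martingales with values in a Banach space $E$, this principle holds exactly when $E$ has the \umd{} property (see \cite{Mc} and \cite[Section 4.4]{HNVW1}). It is the basis of stochastic integration in \umd{} spaces \cite{NVW}. Predictable two-sided estimates in $L^q$-spaces have been obtained in \cite{Di,DY}, and Burkholder--Davis--Gundy inequalities in all \umd{} spaces in \cite{Y1}. In \cite{Y2}, Yaroslavtsev has extended the theory of tangent martingales in \umd{} spaces to continuous time. For recent work on tail estimates we refer to \cite{BY}.

Tangency compares the characteristics of two martingales at every moment. In \cite[Section 12.2]{Y2} a much weaker relation was introduced, called {\em characteristic domination}, in which only their terminal values are compared. By \cite[Theorem 12.8]{Y2}, if $N$ is characteristically dominated by $M$, both martingales are quasi-left continuous and $E$ is a \umd{} space, then
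\begin{equation}\label{eq:intro}
\E\sup_{t\geq0}\|N_t\|^p\leq C_{p,E}\,\E\sup_{t\geq0}\|M_t\|^p,\qquad 1\leq p<\infty.
\end{equation}
Whether \eqref{eq:intro} holds for general martingales was left there as an open problem. Quasi-left continuity excludes in particular all non-constant martingales in discrete time. For martingale difference sequences $(d_k)$ and $(e_k)$ the question is whether \eqref{eq:intro} follows from
\begin{equation}\label{eq:introdiscrete}
\sum_{k\geq1}\P(e_k\in B\,|\,\F_{k-1})\leq\sum_{k\geq1}\P(d_k\in B\,|\,\F_{k-1})\quad\text{for all Borel sets }B\subseteq E\setminus\{0\}.
\end{equation}

We answer this question affirmatively, for arbitrary local martingales and without any relation between their filtrations (Theorem \ref{thm:main}). In fact, we show that the maximal function of a \umd-valued local martingale has the same moments, up to constants, as a conditionally infinitely divisible vector whose Gaussian covariance and L\'evy measure are the total characteristics of the martingale (Theorem \ref{thm:twosided}).

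The proof has three parts. Decoupling reduces the discrete problem to independent summands. Each of these is then repeated a Poisson number of times, after which the law of the sum depends only on the sum of the laws. This device is classical \cite{LC}, and it was discovered in \cite{AGMZ}, in the context of the accompanying laws theorem, that it can be reversed exactly in spaces of finite cotype. Finally, we pass to continuous time by sampling. For quasi-left continuous processes this can be done along deterministic partitions \cite{Ja,KW}. To include predictable jumps we sample at stopping times which isolate the large jumps of the characteristics.

Section \ref{sec:prelim} contains the notation and the known results which we use. Sums of independent random variables are treated in Section \ref{sec:indep}, and the two-sided estimate is proved in Section \ref{sec:twosided}. The domination theorem is derived in Section \ref{subsec:main}. In Section \ref{subsec:scalar} we ask whether it suffices that $\lb N,x^*\rb$ be characteristically dominated by $\lb M,x^*\rb$ for every $x^*\in E^*$. For $p\in(1,\infty)$ this turns out to be the case if and only if $E$ is isomorphic to a subspace of an $L^p$-space.

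\section{Preliminaries}\label{sec:prelim}

All Banach spaces are real and all random variables are strongly measurable. The spaces in which our processes take their values can therefore be taken separable. Filtrations in continuous time satisfy the usual conditions, and local martingales are c\`adl\`ag. We put $M^*=\sup_{t}\|M_t\|$, both in discrete and in continuous time. The subscripts in $\lesssim_{\phi,E}$ and $\eqsim_{\phi,E}$ list the parameters on which the constants in a one-sided or two-sided estimate may depend. Both sides of such an estimate are allowed to be infinite.

A function $\phi:[0,\infty)\to[0,\infty)$ will be called {\em moderate} if it is convex, vanishes exactly at $0$, and satisfies
\begin{equation}\label{eq:moderate}
\phi(\lambda t)\leq\lambda^r\phi(t),\qquad\lambda\geq1,\ t\geq0,
\end{equation}
for some $r\in[1,\infty)$. Such a function is continuous and increasing, and it grows at least linearly at infinity. The main example is $\phi(t)=t^p$ with $p\in[1,\infty)$.

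\subsection{UMD spaces, cotype and decoupling}\label{subsec:umd}

A Banach space $E$ is a {\em \umd{} space} if there is a constant $\beta$ such that
\[\E\Big\|\sum_{k=1}^n\epsilon_kd_k\Big\|^2\leq\beta^2\,\E\Big\|\sum_{k=1}^nd_k\Big\|^2\]
for all $E$-valued martingale difference sequences $(d_k)$ and all signs $\epsilon_k=\pm1$. It has {\em cotype} $s\in[2,\infty)$ if there is a constant $c\geq1$ such that
\begin{equation}\label{eq:cotype}
\Big(\sum_{l=1}^L\|y_l\|^s\Big)^{1/s}\leq c\,\E\Big\|\sum_{l=1}^L\e_ly_l\Big\|,\qquad y_1,\ldots,y_L\in E,
\end{equation}
where $(\e_l)$ is a Rademacher sequence. Every \umd{} space has finite cotype (see \cite[Proposition 7.3.15]{HNVW2}). A space without finite cotype contains $2$-isomorphic copies of $\ell_n^\infty$ for all $n$ (see \cite{MP}).

Two martingale difference sequences $(d_k)$ and $(e_k)$ with respect to a filtration $(\G_k)$ are {\em tangent} if, for every $k$, $d_k$ and $e_k$ have the same conditional law given $\G_{k-1}$. The next result is due to McConnell \cite{Mc} and Hitczenko for $\phi(t)=t^p$. The case $p=1$ can be found in \cite{CV}, and general moderate functions are treated in \cite[Section 5]{Y2}.

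\begin{thrm}[Decoupling]\label{thm:decoupling}
Let $E$ be a \umd{} space and let $\phi$ be moderate. If $f$ and $g$ are $E$-valued discrete martingales which start at zero and have tangent difference sequences, then $\E\phi(f^*)\eqsim_{\phi,E}\E\phi(g^*)$.
\end{thrm}

Let $\Quot(E)$ be the set of quotient maps $\pi:E\to F=E/Z$, where $Z$ is a closed subspace of finite codimension. If $E$ is a \umd{} space, then every such $F$ has \umd{} with the same constant $\beta$ (see \cite[Section 4.2]{HNVW1}), and hence so does the $\ell^2$-sum of all these spaces. Applying the above results to this sum, one obtains the following.

\begin{rmrk}\label{rem:uniform}
If $E$ is a \umd{} space, then \eqref{eq:cotype} and Theorem \ref{thm:decoupling} hold in all finite-dimensional quotients of $E$, with an exponent $s$ and constants which do not depend on the quotient.
\end{rmrk}

If $(x_i^*)_{i\geq1}$ is a norming sequence in the unit ball of $E^*$ and $\pi_k$ is the quotient map with kernel $\bigcap_{i\leq k}\ker x_i^*$, then $\|\pi_kx\|\uparrow\|x\|$ for all $x\in E$. By monotone convergence, every $E$-valued c\`adl\`ag process $M$ satisfies
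\begin{equation}\label{eq:quotients}
\E\phi(M^*)=\sup_{\pi\in\Quot(E)}\E\phi((\pi M)^*).
\end{equation}

\subsection{Infinitely divisible laws}

Let $F$ be a finite-dimensional normed space. We fix a basis and identify quadratic forms on $F^*$ with symmetric matrices. A {\em L\'evy pair} is a pair $\chi=(Q,\nu)$, where $Q$ is a finite nonnegative quadratic form on $F^*$ and $\nu$ is a measure on $F\setminus\{0\}$ with $\int\|x\|^2\wedge\|x\|\,d\nu<\infty$. For such a pair set
\[\Psi_\chi(\theta)=-\tfrac12Q(\theta)+\int\big(e^{i\lb x,\theta\rb}-1-i\lb x,\theta\rb\big)\,d\nu(x),\qquad\theta\in F^*.\]
There is a random vector $X_\chi$ with characteristic function $e^{\Psi_\chi}$, and it is integrable and centered (see \cite[Sections 8 and 25]{Sa}). For a moderate function $\phi$ define
\[I_\phi(\chi):=\E\phi(\|X_\chi\|)\in[0,\infty].\]
We will also meet increasing limits of L\'evy pairs, for which $Q$ or the integral of $\|x\|^2\wedge\|x\|$ may be infinite. If such a limit $\chi$ is not a L\'evy pair, we put $I_\phi(\chi)=\infty$.

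Let $\mathscr{C}$ be the class of smooth convex functions on $F$ whose derivatives of all orders $\geq1$ are bounded. For $g\in\mathscr C$ and a L\'evy pair $\chi$ let
\[\A_\chi g=\tfrac12{\rm Tr}\big(Qg''(0)\big)+\int\big(g(x)-g(0)-g'(0)x\big)\,d\nu(x).\]
We write $\chi'\prec\chi$ if $\A_{\chi'}g\leq\A_\chi g$ for all $g\in\mathscr C$. Since $g''(0)$ and the integrand are nonnegative, this holds in particular if $Q'\leq Q$ and $\nu'\leq\nu$. The following comparison principle is well known (cf.\ \cite{BR}). Its proof is short, so we give it.

\begin{lemma}[Convex order]\label{lem:order}
If $\chi'$ and $\chi$ are L\'evy pairs with $\chi'\prec\chi$, then $I_\phi(\chi')\leq I_\phi(\chi)$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be independent L\'evy processes with exponents $\Psi_\chi$ and $\Psi_{\chi'}$, and let $g\in\mathscr C$. The functions $a(x)=\A_\chi(g(x+\cdot))$ and $b(x)=\A_{\chi'}(g(x+\cdot))$ are bounded and continuous, and $b\leq a$. By Dynkin's formula, $u(s,t)=\E g(X_s+Y_t)$ has the continuous partial derivatives
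\[\partial_su=\E a(X_s+Y_t),\qquad\partial_tu=\E b(X_s+Y_t).\]
Hence $t\mapsto u(t,1-t)$ is nondecreasing, and $\E g(Y_1)\leq\E g(X_1)$. By mollification this extends to all Lipschitz convex functions $g$. The function $\phi(\|\cdot\|)$ is an increasing limit of nonnegative functions of this kind, and the result follows.
\end{proof}

\begin{lemma}[Monotone convergence]\label{lem:monotone}
Let $\chi_n=(Q_n,\nu_n)$ be L\'evy pairs with $Q_n\uparrow Q$ and $\nu_n\uparrow\nu$, and put $\chi=(Q,\nu)$. Then $I_\phi(\chi_n)\uparrow I_\phi(\chi)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:order} the sequence $I_\phi(\chi_n)$ is nondecreasing and bounded by $I_\phi(\chi)$. We may assume that its limit is finite, so that $K=1+\sup_n\E\|X_{\chi_n}\|<\infty$. We first check that $\chi$ is a L\'evy pair.

Let $\|\theta\|\leq1$, $\delta=1/(2K)$ and $0<t\leq\delta$. Then $|e^{\Psi_{\chi_n}(t\theta)}|\geq\E\cos(t\lb X_{\chi_n},\theta\rb)\geq\frac12$. As $-\log y\leq2(1-y)$ on $[\frac12,1]$, we find that
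\[-{\rm Re}\,\Psi_{\chi_n}(t\theta)\leq2\,\E\big(1-\cos(t\lb X_{\chi_n},\theta\rb)\big).\]
Integrate this against $t^{-2}\,dt$ and use that $\int_0^\infty(1-\cos tu)t^{-2}\,dt\leq2|u|$. This gives
\[\frac\delta2Q_n(\theta)+\int\int_0^\delta\frac{1-\cos(t\lb x,\theta\rb)}{t^2}\,dt\,d\nu_n(x)\leq4K.\]
The inner integral is at least $c_\delta(\lb x,\theta\rb^2\wedge|\lb x,\theta\rb|)$ for some $c_\delta>0$. Letting $n\to\infty$ and letting $\theta$ run through a basis, we see that $\chi$ is a L\'evy pair.

It follows that $\Psi_{\chi_n}\to\Psi_\chi$ pointwise. Hence $X_{\chi_n}\to X_\chi$ in distribution, and $I_\phi(\chi)\leq\lim_nI_\phi(\chi_n)$ by Fatou's lemma.
\end{proof}

\subsection{Total characteristics}

We refer to \cite[Chapters I and II]{JS} for the notions used here. Let $M$ be an $E$-valued local martingale. Let $\nu^M$ be the compensator of its jump measure, which is a predictable random measure on $(0,\infty)\times(E\setminus\{0\})$. The {\em total characteristics} of $M$ are
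\[Q_M(x^*)=[\lb M,x^*\rb^c]_\infty\quad(x^*\in E^*),\qquad\overline\nu_M=\nu^M((0,\infty)\times\cdot\,),\]
where $\lb M,x^*\rb^c$ is the continuous local martingale part of $\lb M,x^*\rb$. We write $\chi(M)=(Q_M,\overline\nu_M)$. The next definition is from \cite[Section 12.2]{Y2}, except that our condition on the initial values is slightly weaker.

\begin{defn}
Let $M$ and $N$ be $E$-valued local martingales on the same probability space. Then $N$ is {\em characteristically dominated} by $M$ if
\begin{enumerate}[(i)]
\item $\|N_0\|\leq\|M_0\|$ almost surely;
\item for every $x^*\in E^*$, $Q_N(x^*)\leq Q_M(x^*)$ almost surely;
\item almost surely, $\overline\nu_N\leq\overline\nu_M$ as measures on $E\setminus\{0\}$.
\end{enumerate}
\end{defn}

A discrete martingale $f$ with differences $(d_k)$ and filtration $(\G_k)$ is regarded as a piecewise constant process. If $\kappa_k$ is a regular conditional law of $d_k$ given $\G_{k-1}$, then
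\begin{equation}\label{eq:discretechar}
Q_f=0,\qquad\overline\nu_f=\sum_{k\geq1}\kappa_k|_{E\setminus\{0\}},
\end{equation}
and (iii) becomes \eqref{eq:introdiscrete}.

Now suppose that $M$ takes values in a finite-dimensional space $F$. Let $Q_t$ be the covariation matrix of its continuous part and let $\nu_t=\nu^M((0,t]\times\cdot\,)$. By \cite[Proposition II.2.29]{JS},
\begin{equation}\label{eq:W}
W_t:={\rm Tr}\,Q_t+\int\|x\|^2\wedge\|x\|\,d\nu_t(x)
\end{equation}
is a finite, predictable, increasing c\`adl\`ag process with $W_0=0$. In particular, it is locally bounded. Thus $(Q_t,\nu_t)$ is a L\'evy pair, and $\chi(M)$ is the increasing limit of these pairs as $t\to\infty$. For $\theta\in F^*$ the process $A_t=\Psi_{(Q_t,\nu_t)}(\theta)$ is predictable, and its variation satisfies $|dA|\leq C_\theta\,dW$ for some constant $C_\theta$. By \cite[Theorem II.2.42]{JS},
\begin{equation}\label{eq:exponential}
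e^{i\lb M_t,\theta\rb}-\int_{(0,t]}e^{i\lb M_{s-},\theta\rb}\,dA_s\quad\text{is a local martingale.}
\end{equation}

\section{Sums of independent random variables}\label{sec:indep}

In this section $\xi_1,\ldots,\xi_n$ are independent, integrable and centered $E$-valued random variables, and $S=\sum_{k=1}^n\xi_k$. For $B\subseteq\{1,\ldots,n\}$ we write $S_B=\sum_{k\in B}\xi_k$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\phi(\lambda\|S_B\|)\leq\E\phi(\lambda\|S_{B'}\|),\qquad B\subseteq B',\ \lambda\geq0.
\end{equation}

\subsection{Thinning and Poissonization}

In a space of finite cotype, a sum becomes small if only a small random proportion of its terms is kept. The argument below, which splits the sum into identically distributed pieces, is the one used to compare Gaussian and Rademacher sums (see \cite{MP} and \cite[Section 9.2]{LT}).

\begin{lemma}[Thinning]\label{lem:thinning}
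Assume that $E$ satisfies \eqref{eq:cotype} and that the moderate function $\phi$ satisfies \eqref{eq:moderate} with $r=s$. Let $L\geq1$ be an integer. Let $b_1,\ldots,b_n$ be independent $\{0,1\}$-valued random variables with common mean $\delta\leq1/L$, independent of $(\xi_k)$. Then
\[\E\phi\Big(L^{1/s}\Big\|\sum_{k=1}^nb_k\xi_k\Big\|\Big)\leq2(2c)^s\,\E\phi(\|S\|).\]
\end{lemma}
\begin{proof}
By \eqref{eq:jensen} the left-hand side is nondecreasing in $\delta$, so we can take $\delta=1/L$. Give the indices $k$ independent, uniformly distributed colors in $\{1,\ldots,L\}$, independently of $(\xi_k)$. Let $T_l$ be the sum of the $\xi_k$ of color $l$. Each $T_l$ has the same law as $\sum_kb_k\xi_k$.

Put $a=(\sum_l\|T_l\|^s)^{1/s}$. If $a>0$, then \eqref{eq:moderate} yields
\[\phi(L^{1/s}\|T_l\|)\leq\big(1+La^{-s}\|T_l\|^s\big)\phi(a).\]
We average over $l$ and apply \eqref{eq:cotype} and Jensen's inequality. This gives the pointwise estimate
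\begin{equation}\label{eq:pointwise}
\frac1L\sum_{l=1}^L\phi(L^{1/s}\|T_l\|)\leq2\phi(a)\leq2c^s\,\E_\e\phi\Big(\Big\|\sum_{l=1}^L\e_lT_l\Big\|\Big),
\end{equation}
which is trivially true if $a=0$. For fixed colors and signs one has $\sum_l\e_lT_l=S_B-S_{B^c}$ for some set $B$. By convexity and \eqref{eq:jensen},
\[\E\phi(\|S_B-S_{B^c}\|)\leq\tfrac12\E\phi(2\|S_B\|)+\tfrac12\E\phi(2\|S_{B^c}\|)\leq2^s\,\E\phi(\|S\|).\]
It remains to take expectations in \eqref{eq:pointwise}.
\end{proof}

Let $\xi_{k,j}$, $j\geq1$, be copies of $\xi_k$ and let $P_1,\ldots,P_n$ be Poisson variables of mean one, all of these variables being independent. The {\em Poissonization} of $S$ is
\[\widetilde S=\sum_{k=1}^n\sum_{j=1}^{P_k}\xi_{k,j}.\]
It has the compound Poisson law whose intensity is the sum of the laws of the $\xi_k$, restricted to $E\setminus\{0\}$. The next proposition is a moment form of the results on accompanying laws in \cite{AGMZ,LC}.

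\begin{prop}[Poissonization]\label{prop:poisson}
Let $\phi$ be moderate. Then $\E\phi(\|S\|)\lesssim_\phi\E\phi(\|\widetilde S\|)$. If $E$ satisfies \eqref{eq:cotype}, then also
\[\E\phi(\|\widetilde S\|)\lesssim_{\phi,s,c}\E\phi(\|S\|).\]
\end{prop}
\begin{proof}
The first estimate follows from Jensen's inequality, \eqref{eq:moderate} and the identity
\[\E(\widetilde S\,|\,\xi_{1,1},\ldots,\xi_{n,1})=(1-e^{-1})\sum_{k=1}^n\xi_{k,1}.\]

For the second estimate, note that \eqref{eq:moderate} and \eqref{eq:cotype} remain valid if the exponents are increased, so we can assume that $r=s$. Write
\[\widetilde S=\sum_{j\geq1}R_j,\qquad R_j=\sum_{k=1}^n\one_{\{P_k\geq j\}}\xi_{k,j}.\]
Since $\P(P_k\geq j)\leq\E\binom{P_k}{j}=1/j!$, Lemma \ref{lem:thinning} applies to $R_j$ with $L=j!$. Let $\lambda_j=(j!)^{-1/s}$ and $\lambda=\sum_{j\geq1}\lambda_j\in[1,\infty)$. By convexity,
\[\E\phi(\|\widetilde S\|)\leq\sum_{j\geq1}\frac{\lambda_j}{\lambda}\,\E\phi\Big(\frac{\lambda}{\lambda_j}\|R_j\|\Big)\leq2(2c\lambda)^s\,\E\phi(\|S\|).\qedhere\]
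\end{proof}

\subsection{Domination and finite cotype}

For independent summands the domination problem can now be solved in every Banach space. Here the relevant condition is finite cotype, which is much weaker than \umd.

\begin{clry}\label{cor:independent}
For a Banach space $E$ and a moderate function $\phi$ the following are equivalent.
\begin{enumerate}[(1)]
\item $E$ has finite cotype.
\item There is a constant $C$ such that $\E\phi(\|\sum_k\eta_k\|)\leq C\,\E\phi(\|\sum_k\xi_k\|)$ whenever $(\xi_k)$ and $(\eta_k)$ are finite sequences of independent, integrable and centered random variables with
\[\sum_k\P(\eta_k\in B)\leq\sum_k\P(\xi_k\in B)\quad\text{for all Borel sets }B\subseteq E\setminus\{0\}.\]
\end{enumerate}
\end{clry}
\begin{proof}
(1)$\Rightarrow$(2): Let $\nu'\leq\nu$ be the two measures in the hypothesis. Both have barycenter zero. The Poissonization of $\sum_k\xi_k$ is therefore distributed as the Poissonization of $\sum_k\eta_k$ plus an independent centered compound Poisson variable with intensity $\nu-\nu'$. Apply Jensen's inequality and Proposition \ref{prop:poisson}.

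(2)$\Rightarrow$(1): Suppose that (1) fails. Then for every $n$ there are $u_1,\ldots,u_n\in E$ such that $\frac12\max_i|a_i|\leq\|\sum_ia_iu_i\|\leq\max_i|a_i|$ for all scalars $a_i$. Fix $m\geq1$. Let $\xi_i=\e_iu_i$, and let $\eta_{i,j}$, $i\leq n$, $j\leq m$, be independent variables which take each of the values $\pm u_i$ with probability $1/(2m)$ and vanish otherwise. The hypothesis in (2) holds with equality. With probability tending to one as $n\to\infty$, there is an $i$ such that $\eta_{i,j}=u_i$ for all $j$. Hence $\phi(m/2)\leq C\phi(1)$, which is false for large $m$.
\end{proof}

\section{A predictable two-sided estimate}\label{sec:twosided}

Throughout this section $E$ is a \umd{} space and $F$ is a finite-dimensional quotient of $E$. None of the constants in the two-sided estimates depends on $F$.

\subsection{Discrete martingales}

\begin{prop}\label{prop:discrete}
Let $\phi$ be moderate and let $f=(f_k)_{k=0}^n$ be an $F$-valued martingale with $f_0=0$. Then
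\[\E\phi(f^*)\eqsim_{\phi,E}\E I_\phi(\chi(f)).\]
\end{prop}
\begin{proof}
Let $f$ be defined on $(\Omega,\F,\P)$, and let $(d_k)$, $(\G_k)$ and $(\kappa_k)$ be as in \eqref{eq:discretechar}. Almost surely, each $\kappa_k$ has a finite first moment and barycenter zero. Equip $\Omega\times F^n$ with the measure $\P(d\omega)\kappa_1(\omega,dx_1)\cdots\kappa_n(\omega,dx_n)$, and let $e_1,\ldots,e_n$ be the coordinates in $F^n$. Then $(d_k)$ and $(e_k)$ are tangent martingale difference sequences for the filtration $\G_k\vee\sigma(e_1,\ldots,e_k)$ (see \cite[Section 6.1]{dlPG}). Put $g_k=e_1+\cdots+e_k$. By Theorem \ref{thm:decoupling} and Remark \ref{rem:uniform},
\[\E\phi(f^*)\eqsim_{\phi,E}\E\phi(g^*).\]

Fix $\omega$ and let $\E_\omega$ denote integration over $F^n$. Under $\E_\omega$ the $e_k$ are independent and centered. If $g'$ is an independent copy of $g$, then Jensen's and L\'evy's inequalities give
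\[\E_\omega\phi(\|g_n\|)\leq\E_\omega\phi(g^*)\leq\E_\omega\phi((g-g')^*)\leq2\E_\omega\phi(\|g_n-g_n'\|)\leq2^{r+1}\E_\omega\phi(\|g_n\|).\]
Since the $\kappa_k$ are centered, the Poissonization of $g_n$ has characteristic function $\exp\Psi_{\chi(f)(\omega)}$. By Proposition \ref{prop:poisson} and Remark \ref{rem:uniform}, it follows that $\E_\omega\phi(g^*)\eqsim_{\phi,E}I_\phi(\chi(f)(\omega))$. Now integrate over $\omega$.
\end{proof}

\subsection{Approximation of the characteristics}

We call an $F$-valued local martingale $M$ with $M_0=0$ {\em reduced} if there is a constant $K$ such that $M$ is constant on $[K,\infty)$ and
\[W_\infty\leq K,\qquad M^*\leq K+\sup_t\|\Delta M_t\|,\]
where $W$ is given by \eqref{eq:W}. In this case
\[\E M^*\leq K+1+\E\int_{\|x\|>1}\|x\|\,d\overline\nu_M\leq2K+1,\]
so that $M$ is a uniformly integrable martingale.

\begin{lemma}[Sampling]\label{lem:sampling}
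Let $M$ be reduced and let $(\theta_i)_{i\geq1}$ be a sequence in $F^*$. There are finite discrete martingales $f^m$, $m\geq1$, starting at zero, such that
\begin{enumerate}[(1)]
\item $(f^m)^*\leq M^*$ and $(f^m)^*\to M^*$ almost surely;
\item $\Psi_{\chi(f^m)}(\theta_i)\to\Psi_{\chi(M)}(\theta_i)$ in $L^1(\Omega)$ for every $i\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Step 1:} Choice of the stopping times.

Let $h=1/m$ and $V_t=t+W_t$. Fix an integer $J\geq2K/h$ and put
\[\tau_j=\inf\{t\geq0:V_t\geq jh\},\qquad0\leq j\leq J.\]
By right-continuity, $V_{\tau_j}\geq jh$. It follows that $0\leq\tau_j-\tau_{j-1}\leq h$. Moreover, $\tau_0=0$, $\tau_J\geq K$, and $\tau_j>0$ for $j\geq1$. The predictable set $\{V\geq jh\}$ contains the graph of its d\'ebut $\tau_j$, so $\tau_j$ is a predictable time (see \cite[Section I.2]{JS}). For $j\geq1$ choose stopping times $\sigma_j^l<\tau_j$ which increase to $\tau_j$ as $l\to\infty$. For a value of $l$ to be fixed in Step 3, define
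\[\rho_{2j}=\tau_j,\qquad\rho_{2j-1}=\tau_{j-1}\vee\sigma_j^l,\qquad f^m_k=M_{\rho_k},\qquad\G_k=\F_{\rho_k}.\]
The bounded stopping times $\rho_0\leq\cdots\leq\rho_{2J}$ have gaps of length at most $h$, and $f^m$ is a $(\G_k)$-martingale. For every $t\in[0,K]$, one of them lies in $[t,t+h]$. Hence (1) follows from the right-continuity of $M$, regardless of the choice of $l$.

\smallskip
{\em Step 2:} The exponent of the sampled martingale.

Fix $\theta\in F^*$ and let $A$ be as in \eqref{eq:exponential}. The local martingale in \eqref{eq:exponential} is bounded, because $W_\infty\leq K$. By \eqref{eq:discretechar} and optional stopping,
\begin{align*}
\Psi_{\chi(f^m)}(\theta)&=\sum_{k=1}^{2J}\E\big(e^{i\lb M_{\rho_k}-M_{\rho_{k-1}},\theta\rb}-1\,\big|\,\G_{k-1}\big)\\
&=\sum_{k=1}^{2J}\E\Big(\int_{(\rho_{k-1},\rho_k]}e^{i\lb M_{s-}-M_{\rho_{k-1}},\theta\rb}\,dA_s\,\Big|\,\G_{k-1}\Big).
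\end{align*}
Put $a_k=A_{\rho_k}-A_{\rho_{k-1}}$ and
\[w_h(s)=\sup_{(s-h)\vee0\leq u<s}\big|e^{i\lb M_{s-}-M_u,\theta\rb}-1\big|,\qquad s>0.\]
Then
\begin{equation}\label{eq:error1}
\E\Big|\Psi_{\chi(f^m)}(\theta)-\sum_{k=1}^{2J}\E(a_k|\G_{k-1})\Big|\leq C_\theta\,\E\int_{(0,\infty)}w_h(s)\,dW_s.
\end{equation}
We have $w_h\leq2$, and $w_h(s)\to0$ as $h\to0$ by the definition of the left limit $M_{s-}$. The right-hand side of \eqref{eq:error1} does not depend on $l$, and it tends to zero by dominated convergence.

\smallskip
{\em Step 3:} Removal of the conditional expectations.

Since $\sum_ka_k=A_\infty=\Psi_{\chi(M)}(\theta)$, it remains to estimate the sum of the martingale differences $b_k=a_k-\E(a_k|\G_{k-1})$.

First let $k=2j-1$. If $\rho_k>\rho_{k-1}$, then $\rho_k<\tau_j$, so that $V_{\rho_k}<jh$, whereas $V_{\rho_{k-1}}\geq(j-1)h$. Therefore $|a_k|\leq C_\theta h$. Since also $\sum_k|a_k|\leq C_\theta K$, orthogonality gives
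\begin{equation}\label{eq:error2}
\E\Big|\sum_{j=1}^Jb_{2j-1}\Big|^2\leq\sum_{j=1}^J\E|a_{2j-1}|^2\leq C_\theta^2Kh.
\end{equation}

Next let $k=2j$. Then $b_{2j}=A_{\tau_j}-\E(A_{\tau_j}|\F_{\tau_{j-1}\vee\sigma_j^l})$. As $A$ is predictable, $A_{\tau_j}$ is measurable with respect to $\F_{\tau_j-}=\bigvee_l\F_{\sigma_j^l}$. By martingale convergence, $b_{2j}\to0$ in $L^1(\Omega)$ as $l\to\infty$. We can thus choose $l=l(m)$ such that
\begin{equation}\label{eq:error3}
\sum_{j=1}^J\E|b_{2j}|\leq h\quad\text{for }\theta=\theta_1,\ldots,\theta_m.
\end{equation}
Together, \eqref{eq:error1}, \eqref{eq:error2} and \eqref{eq:error3} prove (2).
\end{proof}

\subsection{Formulation and proof of the estimate}

\begin{thrm}[Two-sided estimate]\label{thm:twosided}
Let $E$ be a \umd{} space and let $\phi$ be moderate. Every $E$-valued local martingale $M$ with $M_0=0$ satisfies
\[\E\phi(M^*)\eqsim_{\phi,E}\sup_{\pi\in\Quot(E)}\E I_\phi(\chi(\pi M)).\]
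\end{thrm}

The right-hand side depends on $M$ only through its total characteristics. Indeed, $Q_{\pi M}(\theta)=Q_M(\pi^*\theta)$ almost surely for every $\theta$, and $\overline\nu_{\pi M}$ is the image of $\overline\nu_M$ under $\pi$ with the mass at the origin removed.

\begin{proof}
By \eqref{eq:quotients} it suffices to prove that
\begin{equation}\label{eq:finitedim}
\E\phi(M^*)\eqsim_{\phi,E}\E I_\phi(\chi(M))
\end{equation}
for local martingales $M$ which start at zero and take values in a finite-dimensional quotient $F$. In the first three steps we assume that $M$ is reduced, with constant $K$.

\smallskip
{\em Step 1:} The lower estimate for $\E\phi(M^*)$.

Apply Lemma \ref{lem:sampling} to a dense sequence $(\theta_i)$. Let $\mu_m$ and $\mu$ be the probability measures on $F$ with characteristic functions $\E e^{\Psi_{\chi(f^m)}}$ and $\E e^{\Psi_{\chi(M)}}$. These are mixtures of infinitely divisible laws. For every moderate function $\psi$ we have $\int\psi(\|x\|)\,d\mu=\E I_\psi(\chi(M))$, and by Proposition \ref{prop:discrete},
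\begin{equation}\label{eq:mum}
\int\psi(\|x\|)\,d\mu_m\eqsim_{\psi,E}\E\psi((f^m)^*)\leq\E\psi(M^*).
\end{equation}
The choice $\psi(t)=t$ shows that $(\mu_m)$ is tight. The exponential function is $1$-Lipschitz on the left half-plane, so the characteristic functions of $\mu_m$ converge to that of $\mu$ at every $\theta_i$. Hence $\mu_m\to\mu$ weakly. Fatou's lemma and \eqref{eq:mum} now give $\E I_\phi(\chi(M))\lesssim_{\phi,E}\E\phi(M^*)$.

\smallskip
{\em Step 2:} The upper estimate, assuming that $\E\phi(M^*)<\infty$.

By the de la Vall\'ee Poussin argument, there is an unbounded increasing concave function $v$ with $v(0)=0$ such that $G(t)=\int_0^tv(u)\,du$ satisfies $\E G(\phi(M^*))<\infty$. Concavity gives $G(\lambda t)\leq\lambda^2G(t)$ for $\lambda\geq1$. Thus $\psi=G\circ\phi$ is moderate, and $\psi(t)/\phi(t)\to\infty$ as $t\to\infty$. By \eqref{eq:mum} for this $\psi$, the function $\phi(\|\cdot\|)$ is uniformly integrable with respect to $(\mu_m)$. Using \eqref{eq:mum} once more, now for $\phi$, we obtain
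\[\E\phi(M^*)=\lim_{m\to\infty}\E\phi((f^m)^*)\lesssim_{\phi,E}\lim_{m\to\infty}\int\phi(\|x\|)\,d\mu_m=\E I_\phi(\chi(M)).\]

\smallskip
{\em Step 3:} If $\E I_\phi(\chi(M))<\infty$, then $\E\phi(M^*)<\infty$.

Let $\nu$ be the restriction of $\overline\nu_M$ to $\{\|x\|>1\}$. Its total mass and the norm of $b=\int x\,d\nu$ are at most $K$. The vector $X_{(0,\nu)}+b$ is compound Poisson with intensity $\nu$. Considering only the event that it has exactly one jump, and using Lemma \ref{lem:order}, we get
\[I_\phi(\chi(M))\geq I_\phi((0,\nu))\geq e^{-K}\int\phi(\|x-b\|)\,d\nu(x).\]
Since $\phi(\|x\|)\leq2^r(\phi(\|x-b\|)+\phi(K))$, it follows that
\[\E\sum_{t>0}\phi(\|\Delta M_t\|)\one_{\{\|\Delta M_t\|>1\}}=\E\int\phi(\|x\|)\,d\nu(x)<\infty.\]
As $M^*\leq K+\sup_t\|\Delta M_t\|$, the claim follows. Steps 1--3 prove \eqref{eq:finitedim} for reduced martingales, with constants which do not depend on $K$.

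\smallskip
{\em Step 4:} Localization.

For general $M$, choose stopping times $S_n\uparrow\infty$ such that each $W_{S_n}$ is bounded, and put $T_n=n\wedge S_n\wedge\inf\{t:\|M_t\|>n\}$. The stopped martingales $M^{T_n}$ are reduced. Their maximal functions increase to $M^*$, and their total characteristics $(Q_{T_n},\nu_{T_n})$ increase to $\chi(M)$. Hence \eqref{eq:finitedim} follows from Lemma \ref{lem:monotone} and the monotone convergence theorem.
\end{proof}

\begin{rmrk}
If $E=\R$ and $\phi(t)=t^p$ with $p\geq2$, then
\[I_\phi((Q,\nu))\eqsim_p\Big(Q+\int x^2\,d\nu\Big)^{p/2}+\int|x|^p\,d\nu,\]
and Theorem \ref{thm:twosided} is the Burkholder--Rosenthal inequality. In a general \umd{} space the theorem reduces the search for inequalities of this kind to the computation of moments of infinitely divisible laws. Predictable and totally inaccessible jumps enter in the same way.
\end{rmrk}

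\section{Characteristic domination}

\subsection{The domination theorem}\label{subsec:main}

We can now solve the problem stated in the introduction.

\begin{thrm}[Characteristic domination]\label{thm:main}
Let $E$ be a \umd{} space and let $\phi$ be moderate. Let $M$ and $N$ be $E$-valued local martingales, possibly with respect to different filtrations. If $N$ is characteristically dominated by $M$, then
\begin{equation}\label{eq:main}
\E\phi(N^*)\lesssim_{\phi,E}\E\phi(M^*).
\end{equation}
In particular, \eqref{eq:intro} holds for all $p\in[1,\infty)$.

More generally, \eqref{eq:main} holds if $\|N_0\|\leq\|M_0\|$ almost surely and, for every $\pi\in\Quot(E)$, the following is true almost surely:
\begin{equation}\label{eq:convexdom}
\text{if $\chi(\pi M)$ is a L\'evy pair, then so is $\chi(\pi N)$, and $\chi(\pi N)\prec\chi(\pi M)$.}
\end{equation}
\end{thrm}
\begin{proof}
We first check that characteristic domination implies \eqref{eq:convexdom}. Let $\pi:E\to F$ be in $\Quot(E)$. Outside a null set one has $\overline\nu_{\pi N}\leq\overline\nu_{\pi M}$ and $Q_{\pi N}(\theta)\leq Q_{\pi M}(\theta)$ for all $\theta\in F^*$ with rational coordinates. If $\chi(\pi M)$ is a L\'evy pair, then $Q_{\pi N}$ is finite on a basis and hence everywhere, and $Q_{\pi N}\leq Q_{\pi M}$ by continuity. This gives \eqref{eq:convexdom}.

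Now assume \eqref{eq:convexdom}. By Lemma \ref{lem:order}, $I_\phi(\chi(\pi N))\leq I_\phi(\chi(\pi M))$ almost surely for every $\pi\in\Quot(E)$. Subtracting the initial values does not change the characteristics, so two applications of Theorem \ref{thm:twosided} yield
\[\E\phi((N-N_0)^*)\lesssim_{\phi,E}\E\phi((M-M_0)^*)\leq2^r\,\E\phi(M^*).\]
Since $N^*\leq\|M_0\|+(N-N_0)^*$, the estimate \eqref{eq:main} follows.
\end{proof}

\begin{rmrk}
The \umd{} property cannot be omitted. This is shown in \cite[Theorem 12.8]{Y2}. It can also be seen in discrete time, because a Paley--Walsh martingale and its transforms by signs have the same total characteristics.
\end{rmrk}

In discrete time, the second part of the theorem leads to a condition which is considerably weaker than \eqref{eq:introdiscrete}. For instance, the two measures in \eqref{eq:introdiscrete} may be mutually singular.

\begin{clry}
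Let $E$ be a \umd{} space and let $\phi$ be moderate. Let $f$ and $f'$ be discrete $E$-valued martingales starting at zero, whose differences have the conditional laws $(\kappa_k)_{k\geq1}$ and $(\kappa_k')_{k\geq1}$. Suppose that, almost surely,
\[\sum_{k\geq1}\int u\,d\kappa_k'\leq\sum_{k\geq1}\int u\,d\kappa_k\]
for all convex Lipschitz functions $u:E\to[0,\infty)$ with $u(0)=0$. Then $\E\phi((f')^*)\lesssim_{\phi,E}\E\phi(f^*)$.
\end{clry}
\begin{proof}
Given $\pi\in\Quot(E)$ and $g\in\mathscr C$, apply the hypothesis to $u(x)=g(\pi x)-g(0)-g'(0)\pi x$. The choice $g(y)=(1+|y|^2)^{1/2}$, where $|\cdot|$ is a Euclidean norm, shows that $\chi(\pi f')$ is a L\'evy pair whenever $\chi(\pi f)$ is. For general $g$ we then obtain \eqref{eq:convexdom}.
\end{proof}

\subsection{Domination of the one-dimensional projections}\label{subsec:scalar}

In the definition of characteristic domination the continuous parts are compared through linear functionals, whereas the jumps are compared in $E$. The last result identifies the spaces in which linear functionals suffice for the jumps as well. For stable measures, a related comparison problem is also governed by embeddings into $L^p$-spaces (see \cite{LMW}).

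We will use the following criterion of Lindenstrauss and Pe{\l}czy\'nski \cite[Theorem 7.3]{LP}. A Banach space $E$ is isomorphic to a subspace of an $L^p$-space if and only if there is a constant $C$ such that, for all finite sequences $(x_i)$ and $(y_j)$ in $E$, the condition
\begin{equation}\label{eq:LP}
\sum_j|\lb y_j,x^*\rb|^p\leq\sum_i|\lb x_i,x^*\rb|^p,\qquad x^*\in E^*,
\end{equation}
implies that $\sum_j\|y_j\|^p\leq C\sum_i\|x_i\|^p$.

\begin{thrm}\label{thm:scalar}
For a separable Banach space $E$ and $p\in(1,\infty)$ the following are equivalent.
\begin{enumerate}[(1)]
\item $E$ is isomorphic to a subspace of an $L^p$-space.
\item There is a constant $C$ such that $\E(N^*)^p\leq C\,\E(M^*)^p$ whenever $M$ and $N$ are $E$-valued local martingales starting at zero and $\lb N,x^*\rb$ is characteristically dominated by $\lb M,x^*\rb$ for every $x^*\in E^*$.
\end{enumerate}
In particular, (2) holds for $p=2$ if and only if $E$ is isomorphic to a Hilbert space.
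\end{thrm}
\begin{proof}
(1)$\Rightarrow$(2): We can assume that $E\subseteq L^p(0,1)$ and $\E(M^*)^p<\infty$. The dyadic conditional expectations provide finite families $(x_{k,i}^*)_i$ in $E^*$ such that $\sum_i|\lb x,x_{k,i}^*\rb|^p\uparrow\|x\|^p$ as $k\to\infty$. By Theorem \ref{thm:main} for real-valued martingales and Doob's inequality,
\[\E\|N_t\|^p=\lim_{k\to\infty}\sum_i\E|\lb N_t,x_{k,i}^*\rb|^p\lesssim_p\sup_k\lim_{u\to\infty}\sum_i\E|\lb M_u,x_{k,i}^*\rb|^p\leq\E(M^*)^p.\]
The same theorem shows that every $\lb N,x^*\rb$ has an integrable maximal function. Hence $N$ is a martingale, and Doob's inequality gives (2).

\smallskip
(2)$\Rightarrow$(1): Let $x_1,\ldots,x_n$ and $y_1,\ldots,y_J$ be nonzero vectors which satisfy \eqref{eq:LP}. Then all $y_j$ belong to $F={\rm span}\{x_1,\ldots,x_n\}$. We will construct L\'evy processes which jump along these vectors.

\smallskip
{\em Step 1:} Choice of a radial density.

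For $\delta\in(0,1)$ put $H(t)=t^{-p}e^{-\delta|\log t|}$ for $t>0$, and $H(\infty)=0$. Then
\[a^pe^{-\delta|\log a|}H(t)\leq H(t/a)\leq a^pe^{\delta|\log a|}H(t),\qquad a,t>0.\]
As $\delta\downarrow0$, the functions $a^pe^{\pm\delta|\log a|}$, extended by zero at $a=0$, converge to $a^p$ uniformly on bounded intervals. On the unit sphere of $F^*$ the sum $\sum_i|\lb x_i,\theta\rb|^p$ is bounded away from zero. By \eqref{eq:LP} we can therefore fix $\delta$ such that
\begin{equation}\label{eq:H}
\sum_jH\Big(\frac{t}{|\lb y_j,\theta\rb|}\Big)\leq2\sum_iH\Big(\frac{t}{|\lb x_i,\theta\rb|}\Big)
\end{equation}
for all $t>0$ and $\|\theta\|=1$. Rescaling $t$ shows that \eqref{eq:H} holds for all $\theta\in F^*$.

\smallskip
{\em Step 2:} The L\'evy processes.

For $L>0$ define symmetric measures $\nu$ and $\nu'$ on $F\setminus\{0\}$ by
\begin{align*}
\int g\,d\nu&=2\sum_i\int_\R g(tx_i)\,\big(JL\wedge H(|t|)\big)\,\frac{dt}{|t|},\\
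\int g\,d\nu'&=\sum_j\int_\R g(ty_j)\,\big(L\wedge H(|t|)\big)\,\frac{dt}{|t|}.
\end{align*}
Both integrate $\|x\|+\|x\|^p$. Fix $\theta\in F^*$, and write $u_j=H(|t|/|\lb y_j,\theta\rb|)$ and $v_i=H(|t|/|\lb x_i,\theta\rb|)$. On $\R\setminus\{0\}$, the images of $\nu'$ and $\nu$ under $\theta$ have the densities $\sum_jL\wedge u_j$ and $2\sum_iJL\wedge v_i$ with respect to $dt/|t|$. By \eqref{eq:H},
\[\sum_jL\wedge u_j\leq JL\wedge\sum_ju_j\leq JL\wedge2\sum_iv_i\leq2\sum_iJL\wedge v_i.\]
Let $M$ and $N$ be L\'evy processes with L\'evy pairs $(0,\nu)$ and $(0,\nu')$, stopped at a time $T\in(0,1]$. They are martingales, and by symmetry each is the sum of its jumps. We have just shown that they satisfy the hypothesis in (2).

\smallskip
{\em Step 3:} Small time asymptotics.

Since $2N^*\geq\max_t\|\Delta N_t\|$, we have
\[2^p\,\E(N^*)^p\geq\int_0^\infty pu^{p-1}\big(1-e^{-T\nu'(\|x\|>u)}\big)\,du.\]
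By Fatou's lemma, $\liminf_{T\downarrow0}T^{-1}\E(N^*)^p\geq2^{-p}\int\|x\|^p\,d\nu'$.

On the other hand, $M^*\leq R_T:=\sum_{t\leq T}\|\Delta M_t\|$. The subordinator $R$ has finite $p$-th moments (see \cite[Section 25]{Sa}), and the Mecke formula for Poisson random measures gives
\[\E R_T^p=\E\sum_{t\leq T}\|\Delta M_t\|R_T^{p-1}=T\int\|x\|\,\E(R_T+\|x\|)^{p-1}\,d\nu(x).\]
By dominated convergence, $T^{-1}\E R_T^p\to\int\|x\|^p\,d\nu$ as $T\downarrow0$. Thus (2) implies
\[\int\|x\|^p\,d\nu'\leq2^pC\int\|x\|^p\,d\nu.\]
Finally, let $L\to\infty$ and divide by $\int_\R|t|^{p-1}H(|t|)\,dt=4/\delta$. We arrive at $\sum_j\|y_j\|^p\leq2^{p+1}C\sum_i\|x_i\|^p$, and (1) follows from the criterion above.
\end{proof}

\begin{rmrk}
The martingales in the second part of the proof are L\'evy processes, so they even satisfy $\nu^{\lb N,x^*\rb}\leq\nu^{\lb M,x^*\rb}$ as measures in time and space. This is the jump condition in the notion of {\em characteristic subordination}, as it is worded in the introduction of the arXiv version of \cite{Y2}. Theorem \ref{thm:scalar} shows that, for $L^p$-estimates in all \umd{} spaces, that condition too has to be imposed on the $E$-valued jumps. In that form the estimate is a special case of Theorem \ref{thm:main}. No result on characteristic subordination has been used above.
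\end{rmrk}

\end{document}
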